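\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Optimal bounds for universal lattices of rank 7]{The largest discriminant of a real quadratic field with a universal lattice of rank 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real quadratic field admitting a positive definite universal lattice of rank at most $7$ has discriminant at most $14402021$, and at most $32396$ if the lattice is classic. Both bounds are attained.
\end{abstract}

\maketitle

\section{Introduction}

Let $\oo$ be the ring of integers of a totally real field $F$. By a {\it lattice} we mean a finitely generated $\oo$-submodule $L$ of a quadratic space $(V,Q)$ over $F$ with $Q(L)\subset\oo$. We write $B$ for the symmetric bilinear form with $B(v,v)=Q(v)$, and we call $L$ {\it classic} if $B(L,L)\subset\oo$. All lattices below are {\it positive definite}, that is, $Q(v)$ is totally positive for $v\ne0$. A lattice is {\it universal} if it represents every totally positive element of $\oo$.

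Over $\z$, a classic lattice is universal as soon as it represents $1,\dots,15$. This is the {\it 15-Theorem} of Conway and Schneeberger \cite{Bh}. By the {\it 290-Theorem} of Bhargava and Hanke \cite{BH}, an arbitrary lattice is universal as soon as it represents $1,\dots,30$ and
$$31,\ 34,\ 35,\ 37,\ 42,\ 58,\ 93,\ 110,\ 145,\ 203,\ 290.$$

Over real quadratic fields the least rank of a universal lattice depends strongly on the field. Chan, M.-H. Kim and Raghavan \cite{CKR} found the fields with a classic universal ternary lattice. Blomer and Kala \cite{BK} showed that the least rank is unbounded, and Kala, Yatsyna and \.Zmija \cite{KYZ} showed that the fields with a universal lattice of given rank have density zero. On the other hand, B. M. Kim \cite{Ki2} gave a universal form of rank $8$ over $\q(\sqrt{n^2-1})$ whenever $n^2-1$ is square-free, and Kominers \cite{Ko} recently determined all fields over which that form is universal.

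Rank $7$ is the last rank that occurs only finitely often. This was proved for diagonal forms by B. M. Kim \cite{Ki1}, and in general by B. M. Kim, M.-H. Kim and Park \cite{KKP}. Their bounds for the discriminant $\Delta$ are about $8.7\cdot10^{26}$ for classic lattices and $3.3\cdot10^{47}$ for arbitrary ones. The best bounds we know of are due to Kala, Kr\'asensk\'y, Park, Yatsyna and \.Zmija \cite{KK}. They are, respectively,
$$\Delta<441000000\qquad\text{and}\qquad\Delta<63234304000000.$$

In this paper we find the optimal bounds. They are
$$\Delta\le 32396=178\cdot182\qquad\text{and}\qquad\Delta\le14402021=3793\cdot3797,$$
and we construct a universal lattice of rank $7$ attaining each of them (Theorems \ref{classic} and \ref{general}). We do not determine which of the smaller discriminants occur.

Our test elements $n$ and $\alpha_k$ are those of \cite{KKP}, also used in \cite{KK}. We replace the determinant estimates of those papers by the geometry of an indefinite rational form on $V$. Reflections of $L$ then force $\oo$ to be generated by a unit. Counting minimal vectors of a trace form, as in Lemma \ref{neg}, is an idea of Yatsyna \cite{Y} and Kala--Tinkov\'a \cite{KT}, and a descent on norms related to Lemma \ref{small} appears in \cite{Ko}. Our examples come from octonary forms like that of \cite{Ki2}, by adding a cross term which lowers the rank. To prove the second example universal we use Kneser neighbors of ternary lattices; compare \cite{SP,Oh}.

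\section{Lemmas}

Let $F\subset\mathbb R$ be a real quadratic field of discriminant $\Delta$, and put $s=\sqrt\Delta$. We denote conjugation by a bar and the field norm by $\Nm$. We write $\alpha\preceq\beta$ if the inequality holds in both embeddings. An element of $\oo$ is {\it primitive} if no rational prime divides it. The {\it norm} of a vector $v$ is $Q(v)$. Put
$$\ell(\alpha)=(\alpha-\ov\alpha)/s,\qquad A(v,w)=\ell(B(v,w)),\qquad A(v)=A(v,v).$$
Then $\ell(\oo)=\z$, $\ker\ell=\q$, and $A$ is a nondegenerate $\q$-bilinear form on $V$. For $k\ge1$, let $\alpha_k$ be the element of $\oo$ with $\ell(\alpha_k)=k$ and $0<\ov{\alpha_k}<1$.

We treat classic lattices ($m=1$) and arbitrary lattices ($m=2$) together. When $m=1$, all lattices, including $\z$-lattices, are understood to be classic. Thus $b:=mB$ is integral on every lattice. The dual $K^\#$ of a $\z$-lattice $K$ is taken with respect to $b$. We use the following constants.
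$$\begin{array}{c|cccc}
m&N&N_0&\nu_0&\Delta_m\\ \hline
1&14&10&22&32396\\
2&31&30&43&14402021
\end{array}$$
Finally, put
$$g(Y,Z)=2Y^2+YZ+4Z^2,\qquad T=X^2+g(Y,Z),\qquad G=31X^2+4g(Y,Z).$$
For $m=2$, the group $T^\#/T$ is cyclic of order $62$, and the form $124Q$ on $T^\#$ is isometric to $G$. The only reflection preserving $T$ is $X\mapsto-X$.

\begin{lem}\label{tern}
Let $K$ be a $\z$-lattice of rank at most $3$ representing $1,\dots,N_0$. Then $K$ is isometric to $\langle1,2,1\rangle$ or $\langle1,2,4\rangle$ if $m=1$, and to $T$ if $m=2$. These lattices represent $1,\dots,N_0$ but not $N$.
\end{lem}

\begin{proof}
For $m=2$ this is Conway's theorem on the Little Methuselah form \cite{Co}. For $m=1$, write $K$ as $X^2+aY^2+2eYZ+cZ^2$ with $0\le2e\le a\le c$. Since $2,3,5$ are represented, either $a=1$ and $c\le3$, or $a=2$ and $c\le5$. Nine of these eleven forms miss one of $5,6,7,10$, and the other two first miss $14$.
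\end{proof}

We call the lattices of Lemma \ref{tern} {\it extremal}.

\begin{lem}\label{basic}
\noindent $(1)$ Let $\xi,\gamma\in\oo$ with $\gamma$ primitive. If $|\xi\ov\gamma|+|\ov\xi\gamma|<s$, or if $0\preceq\xi\preceq c\gamma$ with $0<c\Nm(\gamma)<s$, then $\xi\in\z\gamma$.

\noindent $(2)$ Let $v,w\in V$ satisfy $Q(v)=n\in\q$, $A(w)\ge0$ and $|mA(v,w)|\ge1$. Then
$$s\le m^2nA(w)+2m\sqrt{n\,\ov{Q(w)}}.$$

\noindent $(3)$ If $A\ge0$ on a $\q$-subspace $U$ of $V$, then $\dim_\q U=\dim_FFU$.
\end{lem}

\begin{proof}
(1) The integer $\ell(\xi\ov\gamma)$ has absolute value less than $1$.

(2) Put $q=\ov{Q(w)}$. Cauchy--Schwarz in both embeddings gives $s\le m\sqrt{n(sA(w)+q)}+m\sqrt{nq}$. If $s\le m\sqrt{nq}$ there is nothing to prove. Otherwise subtract $m\sqrt{nq}$ and square.

(3) If not, the $F$-space $U\cap sU$ contains a vector $v\neq0$. But $A(\xi v)<0$ when $|\xi/\ov\xi|$ is small.
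\end{proof}

{\it From here through Lemma \ref{shape}, we assume that $\Delta>\Delta_m$ and that $L$ is a universal lattice of rank at most $7$, with $V=FL$.} Thus $s>179$ if $m=1$, and $s>3794$ if $m=2$. For $k\le N$ we choose $w_k,\tilde w_k\in L$ of norms $\alpha_k$, $\ov{\alpha_k}$, and we choose $v_4\in L$ of norm $N$. A vector $w\in L$ is {\it low} if $0\le A(w)\le N_0$ and $\ov{Q(w)}\le4$.

Let $U_0$ be the $\q$-span of the vectors of $L$ with norm in $\{1,\dots,N\}$, and let $U$ be the $\q$-span of $U_0$ and the low vectors. Put $M_0=L\cap U_0$ and $M=L\cap U$. Let $R$ be the group generated by the vectors of $L$ with norm in $\{1,\dots,N_0\}$. All of these are stable under the isometries of $L$.

\begin{lem}\label{frame}
\noindent $(1)$ We have $\dim_\q U_0=4$, $\dim_\q U=\dim_FV=7$, $FU=V$ and $B(U_0,U)\subset\q$.

\noindent $(2)$ Both $R$ and $S:=(M/M_0,A)$ are extremal. Moreover $M_0=R+\z v_4$ and $mA(v_4,w_N)=\pm1$.

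\noindent $(3)$ Let $v_0$ be the component of $v_4$ orthogonal to $R$, and put $h=Q(v_0)$. Then $N-2/m<h\le N$. Also $s<204$ if $m=1$, and $s<3867$ if $m=2$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{num}
2mN<s\qquad\text{and}\qquad m^2NN_0+4m\sqrt N<s.
\end{equation}
So Lemma \ref{basic}(2) gives $A(U_0,U)=0$. In particular $M_0$ is a $\z$-lattice, and $\dim U_0\ge4$ by Lemma \ref{tern}.

Cauchy--Schwarz gives $|A(w_1,w_2)|<3/2$, hence $|A(w_1,w_2)|\le1$. So $A$ on $\z w_1+\z w_2$ is isometric to $X^2+Y^2$, $X^2+XY+2Y^2$ or $X^2+2Y^2$. Choose $k\in\{3,5\}$ not represented by this form over $\q$. Let $c_1w_1+c_2w_2$ be the $A$-orthogonal projection of $w_k$ to $\q w_1+\q w_2$, and let $\rho\neq k$ be its $A$-value. Then $|\rho-k|\ge1/(2m^2)$ and $(|c_1|+|c_2|)^2\le5\rho$. If $\rho>k$, then $y=w_k-c_1w_1-c_2w_2$ satisfies
$$s(\rho-k)=\ov{Q(y)}-Q(y)\le(1+\sqrt{5\rho})^2\le8\rho,$$
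which gives the false inequality $s\le8(1+10m^2)$. Hence $A$ is positive definite on the span of $w_1,w_2,w_k$.

Put $U'=U_0+\q w_1+\q w_2+\q w_k$. Lemma \ref{basic}(3) shows that $\dim U_0=4$, $\dim U'=7$ and $FU'=V$. Interchanging the embeddings, we get in the same way a $7$-dimensional space $\tilde U$ spanned by $U_0$ and three $\tilde w_i$ with $i\le5$. If $w\in L$, $0\le A(w)\le N$ and $\ov{Q(w)}\le4$, then
$$s\,|mA(w,\tilde w_i)|\le m\sqrt{Ns+4}+2m\sqrt{5s+1}<s,$$
so $A(w,\tilde w_i)=0$. Thus $U$ lies in the $A$-orthogonal complement of $\tilde U$, which has dimension $14-7$. Both spaces therefore equal $U'$, and (1) follows.

The ternary lattice $S$ represents $1,\dots,N_0$, so it is extremal and $w_N\notin U$. Since $w_N$ is $A$-orthogonal to the $\tilde w_i$, the map $\varphi=mA(\cdot,w_N):M_0\to\z$ is nonzero. By \eqref{num} and Lemma \ref{basic}(2), $|\varphi(v)|<1$ for every $v\in U_0$ of norm at most $N_0$. Hence $\ker\varphi$ contains $R$. It is therefore extremal and equal to $R$. In particular $\varphi(v_4)\ne0$, while $|\varphi(v_4/2)|<1$. This proves (2).

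Finally $\varphi(v_0)=\pm1$, so $s\le m^2Nh+2m\sqrt h$. This gives (3).
\end{proof}

\begin{lem}\label{neg}
Let $\gamma\in\oo$ be primitive with $\Nm(\gamma)=-\nu<0$. Then $\nu>\nu_0$. If $m=2$ and $L$ is an orthogonal sum of lattices of ranks $2$ and $5$, then also $\nu\ne123$.
\end{lem}

\begin{proof}
Assume $\gamma>0>\ov\gamma$. The map $\psi(\alpha)=\ell(\gamma\alpha)$ sends $\oo$ onto $\z$, has kernel $\z\ov\gamma$, and is positive on totally positive elements. A solution of $\psi(\alpha)=1$ is totally positive exactly when $0<\gamma\alpha<s$, and the numbers $\gamma\alpha$ form a progression with difference $\nu$. So the $\z$-lattice $(L,\psi\circ Q)$ of rank $14$ has more than $s/\nu-1$ pairs $\pm v$ of norm $1$.

If $m=1$, these pairs are mutually orthogonal. If $m=2$, they form a simply laced root system for $\psi\circ b$. So there are at most $14$, respectively $14\cdot15$, of them, and $\nu\ne1$.

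Let $p\mid\nu$ be prime. As $\gamma$ is primitive, $p\oo=\mathfrak p\ov{\mathfrak p}$ with $\gamma\in\mathfrak p$. Then $\psi(b(\ov{\mathfrak p}L,L))\subset p\z$, so the rank of $\psi\circ b$ modulo $p$ is at most the rank of $L$ over $\oo$. For $m=1$ there are thus at most $7$ pairs, and $\nu>s/8>22$.

Let $m=2$. Modulo $p$, the Cartan matrices of $A_n,D_n,E_6,E_7,E_8$ have ranks at least $n-1,n-2,5,6,8$. So a component other than $A_1$ whose rank modulo $p$ is $\rho\le7$ has at most $21\rho/2$ pairs. There are at most $14$ components $A_1$. Hence there are at most $87$ pairs, and $\nu>s/88>43$.

For the last assertion, suppose $\nu=123$ and take $p=41$. This prime divides the determinant of no root lattice of rank at most $14$. Each root lies in one of the two summands, where the roots therefore form systems of ranks at most $2$ and $5$. This allows at most $3+20$ pairs, but $s/123-1>29$.
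\end{proof}

In particular, $F$ has no unit of norm $-1$, so it has a totally positive unit $\eps$ which is not a square. Fix any such $\eps$. The lattice $(L,\eps^{-1}Q)$ is also universal, and we write $R^*,z_4,z_0,h^*$ for its objects corresponding to $R,v_4,v_0,h$. Thus $Q(z_4)=N\eps$ and $Q(z_0)=h^*\eps$.

Let $v_1,v_2,v_3$ and $z_1,z_2,z_3$ be bases of $R$ and $R^*$ giving the forms in Lemma \ref{tern}. The norms of the $v_i$, and the norms of the $z_i$ divided by $\eps$, are $1$, $2$, and $1$ or $4$. Put $W=FR+FR^*$. Since $\eps$ is not a square, comparing determinants shows that $FR\ne FR^*$. So $\dim W\ge4$.

\begin{lem}\label{perp}
Let $\gamma\in\oo$ be primitive and totally positive, and let $k$ be a positive integer with $4m^2k\Nm(\gamma)<s$. Suppose that $y\in L$ has norm $k\gamma$ or $k\eps\gamma$ and is not orthogonal to $W$. Then $\xi^2=c\eta\gamma$ for a primitive $\xi\in\oo$, a totally positive unit $\eta$ and a square-free integer $c\le4m^2k$. In particular, $\Nm(\gamma)$ is a square.
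\end{lem}

\begin{proof}
Some $\xi=b(y,v_i)$ or $\xi=b(y,z_i)$ with $1\le i\le3$ is nonzero. It satisfies $\xi^2\preceq4m^2k\eta\gamma$ for a totally positive unit $\eta$. Apply Lemma \ref{basic}(1), and then divide $\xi$ by its largest rational factor.
\end{proof}

\begin{lem}\label{small}
Suppose $\dim W=6$. Let $\gamma\in\oo$ be primitive, with $|\Nm(\gamma)|\le18$ if $m=1$ and $|\Nm(\gamma)|\le11$ if $m=2$. Then $\gamma$ is a unit.
\end{lem}

\begin{proof}
First let $\gamma$ be any primitive element with $|\Nm(\gamma)|\le\nu_0$. By Lemma \ref{neg} we may take it totally positive. The line $W^\perp$ cannot represent both $\gamma$ and $\eps\gamma$. So Lemma \ref{perp} gives $\xi^2=c\eta\gamma$ with $c\le4m^2$, and $\Nm(\gamma)=n^2$ for some $n\geq 1$.

Now take a counterexample with $n>1$ least. Then $n\le4$ if $m=1$ and $n\le3$ if $m=2$. Since $|\Nm(\xi)|=cn$, minimality gives $c>1$. For each prime $p\mid c$, choose $\mathfrak p\mid p$ with $\ord_{\mathfrak p}\gamma<\ord_{\mathfrak p}p$. As $\ord_{\mathfrak p}(c\gamma)$ is even, $p$ is ramified and prime to $\gamma$. Thus $c$ is prime to $n$. So $cn$ is a non-square, at most $12$ if $m=1$ and at most $42$ if $m=2$. This contradicts the first paragraph applied to $\xi$.
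\end{proof}

The reflection $\tau(y)=y-2\eps^{-1}B(y,z_1)z_1$ preserves $L$, and hence $U$. Since $FU=V$, it is nontrivial on $U$. As $L\cap Fz_1=\oo z_1$ and $U\cap sU=0$, we obtain
$$M\cap Fz_1=\z\kappa z_1$$
for a primitive $\kappa\in\oo$, and $\tau|_U$ is the reflection in $\kappa z_1$. If $m=1$, then $(y-\tau y)/2\in M$ for every $y\in M$, so $\z\kappa z_1$ is an orthogonal summand of $M$. Put
$$\beta=Q(\kappa z_1)=\eps\kappa^2.$$

\begin{lem}\label{notin}
We have $\kappa z_1\notin U_0$.
\end{lem}

\begin{proof}
Suppose otherwise. Then $\beta=r$ is a rational integer and $|\Nm(\kappa)|=r$. The integer $r$ is square-free because $\kappa$ is primitive, and $r>1$ because $\eps$ is not a square. Since $\tau$ preserves $R$, the vector $\kappa z_1$ lies in $R$ or in $\q v_0$.

If $m=1$, then $\z\kappa z_1$ splits $M_0$, so $r=2$ or $r=h\in\{13,14\}$.

If $m=2$, the case $\kappa z_1\in R$ would give $r=1$. So $\kappa z_1\in\q v_0$. The vector $u=v_4-v_0\in R^\#$ satisfies $Q(u)<1$ and $2u=v_4+\tau v_4\in R$. Hence $u=0$ or $u=\pm v_1/2$, and accordingly $r=31$ or $r=123$. In the latter case $K=L\cap(Fv_1+Fz_1)$ contains the pairs $v_1,z_1$ and $v_1,v_4$, whose Gram determinants for $b$ are $4\eps$ and $123$. These are coprime, so $b$ is unimodular on $K$, and $K$ splits $L$.

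In all cases Lemma \ref{neg} now allows us to take $\kappa$ totally positive. Let $k_0$ satisfy $4m^2k_0r<s$. Since $r$ is not a square, Lemma \ref{perp} shows that the vectors of $L$ of norm $k\kappa$ with $k\le k_0$ lie in $W^\perp$. By Lemma \ref{basic}(1), the values of $b$ on them lie in $\z\kappa$. So they generate a $\z$-lattice $J$ for the form $\kappa^{-1}Q$. This lattice represents $1,\dots,k_0$ and has rank $\dim FJ\le\dim W^\perp\le3$. Replacing $\kappa$ by $\eps\kappa$, we get a second such lattice $J^*$.

If $r=2$, take $k_0=14$. This contradicts Lemma \ref{tern}.

If $r\in\{13,14,123\}$, take $k_0=1$. Lemma \ref{basic}(1) gives $b(v_i,z_j)\in\z\eps\kappa$ for $1\le i,j\le3$, and $(\eps\kappa)^2=r\eps$. By Cauchy--Schwarz, $b(v_i,z_j)=0$ unless $m=1$, $i=j=3$, $Q(v_3)=4$ and $Q(z_3)=4\eps$. Even then $v_3$ and $z_3$ are not proportional. Hence $\dim W=6$, and the line $W^\perp$ represents both $\kappa$ and $\eps\kappa$. This is impossible.

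If $r=31$, take $k_0=7$. Then $J$ and $J^*$ are ternary and span $W^\perp$. Each has independent vectors of norms $1$, $2$ and at most $5$. So the integers $\delta=4\det J$ and $\delta^*=4\det J^*$ are at most $40$. Comparing determinants, and using $\eps\kappa^2=31$, we see that $31\delta\delta^*$ is a square in $F$. Being less than $\Delta/4$, it is a square in $\q$. So one of $\delta,\delta^*$ is a square. The corresponding lattice is anisotropic at some prime $p$, necessarily $2$, $3$ or $5$, and so represents no element of $-\q_p^{\times2}$. But this set contains $7$, $2$ or $1$, respectively.
\end{proof}

\begin{lem}\label{unit}
The element $\beta$ is a unit, and $\ell(\beta)=1$.
\end{lem}

\begin{proof}
By Lemma \ref{notin}, $\tau$ fixes $U_0$ pointwise and induces a reflection of $S$. Put $j=\ell(\beta)$.

If $m=1$, then $\langle j\rangle$ splits $S$, so $j\in\{1,2,4\}$. Some $w_k$ has a nonzero component in $\z\kappa z_1$, so $\ov\beta<1$.

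If $m=2$, the induced reflection is $X\mapsto-X$. The vector $w_1-\tau w_1\in\z\kappa z_1$ has $A$-value $4$, so $j\in\{1,4\}$. Every solution of $T=12$ has $X=\pm2$. So the projection of $w_{12}$ on $Fz_1$ is $\pm(2/\sqrt j)\kappa z_1$, and again $\ov\beta<1$.

It follows that $\kappa z_1,\kappa z_2,\kappa z_3$ are low, except possibly $\kappa z_3$ when $m=1$ and $j=4$. In that case Lemma \ref{basic}(2) still gives $A(\kappa z_3,R)=0$, since $64+8<s$. Now let $v\in M_0$ have norm at most $N$, and let $1\le i\le3$. The integer
$$b(z_i,v)^2/\eps=b(\kappa z_i,v)^2/\beta\preceq4m^2N$$
is rational by Lemma \ref{basic}(1). As $\beta$ is irrational, $A(\kappa z_i,v)=0$ forces $B(z_i,v)=0$. Hence $R\perp R^*$ and $\dim W=6$. Moreover, each low $\kappa z_i$ lies in the orthogonal complement $U_1$ of $U_0$ in $U$. We identify $S$ with the projection of $M$ to $U_1$.

{\it The case $m=1$, $j=4$.} Here $S=\langle1,2,4\rangle$ has an $A$-orthogonal basis $e_1,e_2,e_3$ with $e_3=\kappa z_1$. Since $A(\kappa z_2)=8$, we may take $2e_2=\kappa z_2$. The reflections $\tau$ and $\tau_2$ in $z_1$ and $z_2$ preserve $L$ and $U_1$, so this basis is also $B$-orthogonal.

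Write $w_i=\pm e_i+u_i$ for $i=1,2$, where $u_i\in M_0^\#$ and $Q(u_i)<1$. The vector $2u_2=w_2+\tau_2w_2\in M_0$ has norm less than $4$, so it lies in $R$. Therefore $u_2\in\{0,\pm v_2/2\}$.

The only solutions of $X^2+2Y^2+4Z^2=10$ are $(\pm2,\pm1,\pm1)$. Hence
$$w_{10}=\pm2e_1\pm e_2\pm e_3+u,\qquad u=\pm2u_1\pm u_2+v,$$
with $v\in M_0$ and $Q(u)<1$. The component of $v$ along $v_0$ has length less than $3<\sqrt h$, so $v\in R$. If $B(u_1,v_3)\ne0$, then $Q(v_3)=4$ and $B(u_1,v_3)=\pm1$. This would give $B(u,v_3)\equiv2\pmod4$ and $Q(u)\ge1$. Thus $u_1=iv_2/2+u_0$ with $i\in\{0,\pm1\}$ and $u_0\in\q v_0$.

Put $\theta=\ov{\alpha_1}-i^2/2=\ov{Q(e_1)}+Q(u_0)>0$. Then
$$1>\ov{Q(w_{10})}\ge4\theta+\tfrac32\ov\beta.$$
So $4\alpha_1-2i^2=\alpha_4=\beta$, whence $\ov\beta=4\theta$ and $\ov\beta<2/5$. Now $\kappa$ is not a unit, because $2\mid\beta$. But $\Nm(\kappa)^2=\beta\ov\beta<\frac25(4s+1)<19^2$. This contradicts Lemma \ref{small}.

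{\it The remaining cases.} Now $\kappa R^*\subset M$ and $U_1=\kappa\q R^*$. Let $w=u+\kappa z\in M$ with $u\in U_0$ and $z\in\q R^*$. Then $\kappa\, b(z,z_i)=b(w,z_i)\in\oo$, and $b(z,z_i)\in\q\eps$. As $\kappa$ is primitive, $b(z,z_i)\in\z\eps$.

So $S$ is a lattice between $(R^*,\eps^{-1}Q)$ and its dual, scaled by $j$. If $e$ is the index of $R^*$ in this lattice, then $e^2\det S=j^3\det(R^*,\eps^{-1}Q)$. For $m=1$ both determinants lie in $\{2,8\}$, so $j\ne2$. For $m=2$ we have $j^3=e^2$ and $e\mid62$. Thus $j=1$ in both cases.

Finally, $Q(w_{N_0})=Q(u)+N_0\beta$ for some $u\in U_0$, so $\ov\beta<1/N_0$. Hence $\Nm(\kappa)^2<(s+1)/N_0$. By Lemmas \ref{frame}(3) and \ref{small}, $\kappa$ is a unit.
\end{proof}

The unit $\beta$ is totally positive and not a square. We therefore start again with $\eps=\beta$, so that $\oo=\z+\z\eps$ and $s<\eps<s+1$.

\begin{lem}\label{shape}
The number $D=m^2hh^*$ is a square-free integer, and $\Delta=D(D-4)$. If $m=2$, then $v_4+R$ contains a vector of norm $32$, and $z_4+R^*$ contains a vector of norm $32\eps$.
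\end{lem}

\begin{proof}
Let $1\le i,j\le4$, not both $4$. Then $\xi=b(v_i,z_j)$ satisfies $\xi^2\preceq4m^2N\eps$. So $|\ov\xi|<1$ and $|\xi|<s-1$, which forces $\xi=0$. Hence $v_0$ and $z_0$ both lie on the line $W^\perp$, and
$$b(v_4,z_4)^2=b(v_0,z_0)^2=D\eps.$$
Since $N\eps=\alpha_N$, we may take $w_N=z_4$ in Lemma \ref{frame}. After a change of sign, $b(v_4,z_4)=\eps+\sigma$ with $\sigma\in\z$. With $t=\eps+\ov\eps$ we have $(\eps+\sigma)^2=(t+2\sigma)\eps+\sigma^2-1$. Thus $\sigma=\pm1$, $D=t+2\sigma$ and $\Delta=t^2-4=D(D-4\sigma)$. As $\Delta$ is a fundamental discriminant, $D$ is square-free.

Choose $y\in L$ of norm $N+N\eps$. Lemma \ref{basic}(2) gives $B(y,R)\subset\q$. Applied to $\eps^{-1}Q$ with the embeddings interchanged, it gives $B(y,R^*)\subset\q\eps$. Since $W^\perp=\q v_0+\q z_0$, we can write
$$y=u+u^*+av_4+cz_4,\qquad u\in\q R,\quad u^*\in\q R^*,\quad a,c\in\q.$$
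From $b(y,v_4)\in\q+c\eps$ and $b(y,z_4)\in\q\eps+a\sigma$ we get $a,c\in\z$. So $u+u^*\in L$. It follows that $R+\z u$ and $R^*+\z u^*$ are $\z$-lattices for $Q$ and $\eps^{-1}Q$, and hence are extremal. If $m=2$, this means that $u\in R$ and $u^*\in R^*$.

Comparing coefficients in $Q(y)$ gives
\begin{equation}\label{two}
N=Q(u+av_4)+\tfrac2m\sigma ac,\qquad N=\eps^{-1}Q(u^*+cz_4)+\tfrac2mac.
\end{equation}
Extremal lattices miss $N$, so $ac\ne0$. By Lemma \ref{frame}(3), the first terms on the right exceed $(N-2/m)a^2$ and $(N-2/m)c^2$. Adding the equations gives $2N>(N-4/m)(a^2+c^2)$, so $|a|=|c|=1$. Then \eqref{two} forces $\sigma ac=ac=-1$. Hence $\sigma=1$, and both first terms equal $N+2/m$.
\end{proof}

We now drop the assumptions on $\Delta$ and $L$. The last two lemmas serve to construct the examples.

\begin{lem}\label{constr}
Let $\Delta=D(D-4)$ with $D>4$, and put $\eps=(D-2+s)/2$. Let $P,P^*$ be positive definite quaternary forms over $\z$, classic if $m=1$, with last variables $\lambda,\mu$. Let $h,h^*$ be their minima on the real hyperplanes $\lambda=1$ and $\mu=1$, and suppose that $m^2hh^*=D$. Then
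$$Q=P+\eps P^*+\tfrac2m(1+\eps)\lambda\mu$$
makes the quotient $L$ of $\oo^8$ by its radical a positive definite lattice of rank $7$, classic if $m=1$. It is universal if it represents $x+y\eps$ for all integers $x,y\ge0$.
\end{lem}

\begin{proof}
We have $\eps\ov\eps=1$ and $(1+\eps)^2=D\eps$. After completing squares, $Q$ is the sum of two totally positive definite ternary forms and
$$h\lambda^2+\tfrac2m(1+\eps)\lambda\mu+\eps h^*\mu^2=h\Bigl(\lambda+\frac{1+\eps}{mh}\mu\Bigr)^2.$$
This proves the first assertion. For $u,u^*\in\oo^4$ we have $\ov{Q(u,u^*)}=Q(\ov u,\eps^{-1}\ov{u^*})$. So $Q(L)$ is stable under conjugation and under multiplication by $\eps^{\pm2}$. Each pair $\eps^k,\eps^{k+1}$ is a $\z$-basis of $\oo$, and the cones spanned by these pairs cover all totally positive elements. The second assertion follows.
\end{proof}

Call $n>0$ {\it admissible} if $n\equiv0,3\pmod4$ and either $n$ is a nonzero square modulo $31$ or $31\,\|\,n$.

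\begin{lem}\label{G}
The form $G$ represents an admissible integer $n$ in each of the following cases.

\noindent $(1)$ $n\equiv0,12\pmod{16}$.

\noindent $(2)$ $n\equiv7\pmod8$ and $n\ne7$.

\noindent $(3)$ $4\mid n$, $n\ne4,36$, and $\bigl(\frac{-n}p\bigr)=1$ for some $p\in\{3,5,7\}$.
\end{lem}

\begin{proof}
Take $m=2$. By reduction theory, the genus of $T$ consists of the three classes
$$T,\qquad T_1=X^2+Y^2+YZ+8Z^2,\qquad T_2=X^2+XY+2Y^2+2YZ+5Z^2.$$
An admissible $n$ is primitively represented by $G$ over every $\z_p$. So there are a lattice $K$ in this genus and a primitive $u\in K^\#$ with $124Q(u)=n$ \cite[Ch.~9]{Ca}. The binary lattice $K\cap u^\perp$ has discriminant $-n$.

For $p\ne31$, the $p$-neighbors of $K$ correspond to the $p+1$ isotropic lines of $K/pK$, and iterating gives a tree. Suppose that the Kronecker symbol $\bigl(\frac{-n}p\bigr)$ is $1$. Then $K_p\cap u^\perp$ splits $K_p$ and has a basis $e,f$ of isotropic vectors. Replacing $e,f$ by $p^ie,p^{-i}f$ for $i\in\z$ gives a two-sided path through $K$, which we call the {\it $p$-path of $u$}. The duals of all its lattices contain $u$. The intersection of their completions at $p$ spans $\q_pu$, so the path determines $\pm u$ and $n$.

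The intersections of $K$ with its $2$-neighbors are the sublattices $\{y:2\mid b(y,y_0)\}$, where $y_0$ is nonzero and isotropic in $K/2K$. Each lies in exactly two lattices of the genus. Write $H(a,e,c)=X^2+aY^2+eYZ+cZ^2$ and
$$E_1=X^2+Y^2+31Z^2,\qquad E_2=4X^2+2XY+2Y^2+2YZ+5Z^2.$$
Then these intersections are as follows.
$$\begin{array}{c|ccc}
T&H(2,2,16)&H(4,2,8)&H(5,4,7)\\
T_1&H(4,2,8)&H(4,2,8)&E_1\\
T_2&H(5,4,7)&E_2&E_2
\end{array}$$
Thus $T$, $T_1$, $T_2$ have one, two and one $2$-neighbors isometric to $T$, respectively.

(1) Here $n/4$ is admissible. Choose $K,u$ for $n/4$. Then $2u$ lies in the dual of every $2$-neighbor of $K$, and one of these is isometric to $T$.

In the other two cases, suppose that $G$ does not represent $n$. Then no lattice whose dual contains $u$ is isometric to $T$.

(2) The $2$-path of $u$ consists of copies of $T_2$. At most one such path passes through a given copy of $T_2$, so at most one admissible $n\equiv7\pmod8$ is missed by $G$. Since $7$ is missed, $n=7$.

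(3) By (1) we may assume $n\equiv4,8\pmod{16}$. As $n$ is even, $K\cap u^\perp$ contains a primitive vector of even norm. The dual of the corresponding $2$-neighbor $K'$ contains $u$. By the table, $E=K\cap K'$ is isometric to $E_1$ or $E_2$; call such lattices {\it bad}. Changing $K$ and $K'$ together along the $p$-path of $u$, we obtain a two-sided path of bad $p$-neighbors through $E$. It again determines $n$.

The lattices $E_1$, $E_2$ and $H(a,e,c)$ in the table have two, zero and one pairs of vectors of norm $1$, respectively. So we can recognize the bad neighbors of $E$ by counting such vectors. A vector of norm $1$ in $E$ lies in the neighbors whose lines are orthogonal to it modulo $p$. Every other vector of norm $1$ in a neighbor is $y/p$, where $y\in E$ is primitive of norm $p^2$ and spans the line of that neighbor. Up to sign, these $y$ are as follows; for $E_2$ use $2E_2=(X+2Y+Z)^2+7X^2-2XZ+9Z^2$.
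$$\begin{array}{c|l|l}
p&E_1&E_2\\ \hline
3&\text{none}&(0,1,1),\ (0,-2,1),\ (1,0,\pm1),\ (1,-2,1)\\
5&(3,\pm4,0),\ (4,\pm3,0)&(1,2,1),\ (1,-4,1),\ (2,1,-1),\ (2,-2,-1)\\
7&(3,\pm3,\pm1)&(1,0,\pm3),\ (1,-4,3),\ (1,2,-3),\\
&&(2,-2,3),\ (2,-3,3)
\end{array}$$
In the last column the vectors span distinct lines modulo $p$, except for the first two when $p=3$.

For $p=3$, all neighbors of $E_1$ are isometric to $E_2$, and $E_2$ has only one bad neighbor. So there is no bad path.

For $p=5$, each of $E_1,E_2$ has two bad neighbors, so each lies on at most one bad path. Thus at most two integers $n$ occur. Both $4$ and $36$ do occur, since $G$ misses them.

For $p=7$, the lattice $E_1$ has no bad neighbor, and $E_2$ has two, both isometric to $E_2$. The only vectors of norm $2$ in $E_2$ are $\pm u_0$, where $u_0=(0,1,0)$. Two isotropic lines modulo $7$ are orthogonal to $u_0$, and neither is among the six in the table. So both bad neighbors contain $u_0$. By induction every lattice of the path contains $u_0$, whence $u\in\q u_0$. Then $n=248k^2=G(0,-k,4k)$ for some integer $k$, a contradiction.
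\end{proof}

\section{Main Theorem}

We begin with classic lattices.

\begin{thm}\label{classic}
If a real quadratic field of discriminant $\Delta$ admits a classic universal lattice of rank at most $7$, then $\Delta\le32396$. The field $\q(\sqrt{8099})$, of discriminant $32396$, admits such a lattice.
\end{thm}

\begin{proof}
Suppose $\Delta>32396$. By Lemma \ref{shape}, $D=hh^*$ is a square-free integer greater than $182$. Since $h,h^*\in\frac14\z$ are at most $14$, both $4h$ and $4h^*$ lie in $\{53,54,55,56\}$. Their product is divisible by $16$, so $D=189$ or $D=196$. Neither is square-free.

For the example, note that $8099=7\cdot13\cdot89\equiv3\pmod4$. Apply Lemma \ref{constr} with
$$m=1,\qquad D=182,\qquad P=\langle1,1,2,14\rangle,\qquad P^*=\langle1,1,2,13\rangle.$$
Both forms are universal by the 15-Theorem. The form $\langle1,1,2\rangle$ represents every nonnegative integer not of the form $4^k(16l+14)$ \cite{Di}.

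If it represents $x$ or $y$, we obtain $x+y\eps$ with $\lambda=0$ or $\mu=0$. Otherwise take $\lambda=1$ and $\mu=-1$. We then need $\langle1,1,2\rangle$ to represent the positive integers $x-12$ and $y-11$. It does, because the first is $2$ modulo $16$ or $4$ modulo $8$, and the second is odd.
\end{proof}

\begin{thm}\label{general}
If a real quadratic field of discriminant $\Delta$ admits a universal lattice of rank at most $7$, classic or not, then $\Delta\le14402021$. The field $\q(\sqrt{14402021})$ admits a free universal lattice of rank $7$.
\end{thm}

\begin{proof}
{\it The bound.} Suppose $\Delta>14402021$, so that $D>3797$ in Lemma \ref{shape}. Since $v_4-v_0\in R^\#$, the number $3844-124h$ is a value of $G$, and so is $3844-124h^*$. The integers $124h$ and $124h^*$ have product $3844D$, so they lie in $[D,3844]$. The only multiples of $31$ there are $3813$ and $3844=4\cdot31^2$. As the product is even and divisible by $31^2$, one factor is $3844$ and the other is $D$.

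Thus $3844-D<47$ is a value of $G$. It is not divisible by $4$, since $D$ is square-free, so it is $31$ or $39$. By the last assertion of Lemma \ref{shape}, $G$ also represents $124\cdot32-D$, which is $155$ or $163$. But $g$ represents neither $31$ nor $33$, so $G$ represents neither number.

{\it The example.} The numbers $3793$ and $3797$ are primes congruent to $1$ modulo $4$. Take $m=2$, $D=3797$ and
$$P=T(X,Y,Z)+31\lambda^2,\qquad P^*=T(X,Y,Z)+(X+Y)\mu+31\mu^2.$$
The vector $\xi_0=(\frac12,\frac8{31},-\frac1{31})$ generates $T^\#/T$ and has norm $47/124$, and
$$P^*(w,\mu)=T(w+\mu\xi_0)+\tfrac{3797}{124}\mu^2.$$
So $4hh^*=D$, and Lemma \ref{constr} applies. The radical is generated by $(0,0,0,1+\eps;\,31,16,-2,-62)$, whose coordinates generate $\oo$. Hence $L$ is free.

Let $\mathcal T$ be the set of values of $T$ on $\z^3$. Let $\mathcal S_\mu=\mathcal S_{-\mu}$ be the set of values of $P^*$ on $\z^3\times\{\mu\}$, so that $\mathcal S_0=\mathcal T$. On the coset $k\xi_0+T$ we have $124Q\equiv47k^2\pmod{124}$, and this residue determines $\pm k$ modulo $62$. Consequently
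\begin{equation}\label{slice}
n\in\mathcal S_\mu\iff G\text{ represents }124n-3797\mu^2.
\end{equation}
We shall use three facts.

(a) $\mathcal T$ contains every $n>0$ with $n\equiv0,1\pmod4$ and $31\nmid n$. This follows from \eqref{slice} and Lemma \ref{G}(1).

(b) $\mathcal S_1$ contains every odd $n\ge31$, by \eqref{slice} and Lemma \ref{G}(2). It also contains $32$, $94$, $404$, $1148$, with $(X,Y,Z)=(0,-1,0)$, $(6,3,0)$, $(18,3,-2)$, $(32,5,-2)$.

(c) $\mathcal T$ contains every $n$ with $0\le n\le124$ other than $31$ and $93$. It also contains
$$154,\ 203,\ 217,\ 219,\ 247,\ 248,\ 250,\ 278,\ 290,\ 343.$$
This is checked using (a), Lemma \ref{tern}, and the following values of $g$: the numbers $2k^2$, $62+2k^2$, $248$, and any triangular number plus $4$, $35$, $97$ or $190$.

By these facts and the 290-Theorem, $P$ and $P^*$ are universal. So $L$ represents $x+y\eps$ if $x$ or $y$ lies in $\mathcal T$. Assume that neither does. It suffices to find integers $\lambda,\mu$ with
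\begin{equation}\label{goal}
x-31\lambda^2-\lambda\mu\in\mathcal T,\qquad y-\lambda\mu\in\mathcal S_\mu.
\end{equation}

{\it Case 1: $x\ne31,93$.} Then $x\ge126$. We take $\mu=-1$. For $\lambda=1,-1,2,-2,-3,4$, the first number in \eqref{goal} is $x$ minus $30,32,122,126,282,492$, respectively. The following choices work by (a), (b) and (c).

Suppose $x\equiv0,1\pmod4$, so that $31\mid x$. If $y$ is even, take $\lambda=-1$. If $y$ is odd, take $\lambda=4$ when $x\ge492$. Otherwise $x\in\{341,372,465\}$, and we take $\lambda=2$.

Suppose $x\equiv2,3\pmod4$ and $y$ is even, so that $y\ge34$. Take $\lambda=1$ unless $x\equiv30\pmod{31}$. In that event $x\ge282$ by (c), and we take $\lambda=-3$.

Suppose $x\equiv2,3\pmod4$ and $y$ is odd. Take $\lambda=2$ unless $x\equiv29\pmod{31}$. In that event take $\lambda=-2$ if $y>31$, and $\lambda=1$ if $y=31$.

{\it Case 2: $x\in\{31,93\}$.} Here $x+1$ is $g(4,0)$ or $g(3,4)$. Since $\eps^2=3795\eps-1$, the form $T$ represents $x+3795\eps$ over $\oo$ with $X=\eps$. If $y\ge3795$, we take $\lambda=0$ and represent $y-3795$ by $P^*$.

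For $y<3795$ we take $\lambda=1$ and $\mu=-k$ with $0\le k\le6$. The first condition in \eqref{goal} holds by (c), and the second reads $y+k\in\mathcal S_k$. By (b), $k=1$ works if $y$ is even or $y\in\{31,93,403,1147\}$. So let $y\ge123$ be odd.

For $k=0,2,4,6$, \eqref{slice} asks that $G$ represent $4(31y-c_k)$, where $c_k=0$, $3735$, $15064$, $33987$. In the ranges below this number is admissible and differs from $4$ and $36$. Lemma \ref{G} applies whenever $y$ satisfies at least one congruence in the corresponding row.
$$\begin{array}{c|c|cccc}
k&\text{range}&y\bmod4&y\bmod3&y\bmod5&y\bmod7\\ \hline
0&31\nmid y&&&&1,2,4\\
2&y\ge121&1&2&1,4&0,1,3\\
4&y\ge486&&0&0,3&1,2,4\\
6&y\ge1097&&&&5
\end{array}$$
Below $486$, this leaves $403$ and those $y\equiv3,7,15,27,43,55\pmod{60}$ which are $5$ or $6$ modulo $7$. From $486$ on, it leaves $607$, $1027$ and those $y\equiv307\pmod{420}$. We have already treated $403$ and $1147$. All the other remaining numbers lie in $\mathcal T$, as the following solutions of $T(X,Y,Z)=y$ show.
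$$\begin{array}{rl@{\qquad}rl@{\qquad}rl}
187&(13,3,0)&363&(19,1,0)&1987&(39,10,7)\\
195&(1,-10,1)&447&(16,-1,7)&2407&(48,-3,5)\\
223&(3,10,1)&475&(0,-15,5)&2827&(53,3,0)\\
243&(15,3,0)&607&(15,-14,1)&3247&(49,9,12)\\
307&(17,3,0)&727&(13,-3,12)&3667&(56,15,3)\\
327&(17,-2,3)&1027&(27,3,8)&&\\
355&(0,13,1)&1567&(27,18,5)&&
\end{array}$$
Hence $L$ represents every $x+y\eps$ with $x,y\ge0$, and it is universal by Lemma \ref{constr}.
\end{proof}

\end{document}
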